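\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\scol}{\operatorname{scol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ex}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Sublinear separators imply neither\\ fractional treewidth-fragility nor testability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask on which sparse graph classes every monotone property can be tested with a constant number of queries. Proper minor-closed classes are of this kind (Esperet and Norin), and the class of all $p$-degenerate graphs is not. Under a degree bound, strongly sublinear separators are enough. A 2016 conjecture of Dvo\v{r}\'ak would remove the degree bound: it asserts that every subgraph-closed class with strongly sublinear separators is fractionally treewidth-fragile.

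We disprove this conjecture. We construct a subgraph-closed class whose $n$-vertex members have treewidth $O(\log^8 n)$ and strong $r$-coloring numbers $O(\log^8 r)$, and yet some members keep arbitrarily large treewidth after the deletion of any $99\%$ of their edges. We then show that the consequence for testing is also false. On such a class there is a monotone property that is not testable, even with two-sided error and with degree, neighbor and pair queries. On the positive side, we prove that bipartiteness is testable on every class with polynomial strong coloring numbers.
\end{abstract}

\section{Introduction}\label{sec:intro}

A tester for a graph property $\calP$ reads a small random part of a graph and decides whether the graph has $\calP$ or is $\eps$-far from having it. The property is \emph{testable} if the number of queries does not grow with the graph. A basic question about any model of access is whether it can handle all \emph{monotone} properties, that is, all properties closed under taking subgraphs.

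In the dense model~\cite{GGR98} the answer is yes~\cite{AS08}. In the bounded-degree model it is no, as bipartiteness already shows~\cite{GR02}, but small separators restore it. On a subgraph-closed class of bounded degree with strongly sublinear separators, every hereditary property is testable~\cite{CSS09}, and with two-sided error so is every property~\cite{NS13}.

Much less is known without a degree bound. For proper minor-closed classes and the random neighbor oracle, Czumaj, Monemizadeh, Onak and Sohler~\cite{CMOS19} showed that bipartiteness is testable. Czumaj and Sohler~\cite{CS19} proved the same for every finite family of forbidden subgraphs, and Esperet and Norin~\cite{EN22} for every monotone property. In $p$-degenerate graphs, on the other hand, even $C_4$-freeness is not testable~\cite{ELR24}. Lachish, Levi, Newman and Reidl~\cite{LLNR26} determined which finite forbidden families remain testable there, and set the goal of understanding testability on other natural graph families. The obstructions they found disappear on classes of bounded expansion, where excluding any fixed subgraph is testable~\cite{HKMPV25}.

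This leaves the properties with infinitely many forbidden subgraphs. Bounded expansion cannot be enough for them, since it allows cubic expanders. The natural candidate is the condition that works under a degree bound, namely strongly sublinear separators. For subgraph-closed classes this is equivalent to polynomial expansion~\cite{DN16}.

Esperet and Norin reduce a monotone property to a finite forbidden family by deleting a small fraction of the edges so that the rest has bounded treedepth. By a theorem of Dvo\v{r}\'ak and Sereni~\cite{DS20}, this can be done in any class with the following property. A class is \emph{fractionally treewidth-fragile} if for every $\delta>0$ there is a $t$ such that every member $G$ has a random vertex set $\mathbf{X}$ with $\Pr[v\in\mathbf{X}]\le\delta$ for each vertex $v$, for which $G-\mathbf{X}$ always has treewidth at most $t$. The missing step was therefore the following conjecture, which to our knowledge has remained open.

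\begin{conjecture}[Dvo\v{r}\'ak~\cite{Dvo16}]
Every subgraph-closed class with strongly sublinear separators is fractionally treewidth-fragile.
\end{conjecture}

\subsection{Our results}

We show that the conjecture is false, even for classes whose separators have polylogarithmic size. Below, $\scol_r$ is the strong $r$-coloring number (Definition~\ref{def:scol}).

\begin{theorem}[main theorem]\label{thm:main}
For every $\gamma\in(0,1)$ there are a constant $C$ and a subgraph-closed class $\calC_\gamma$ of bipartite graphs with the following properties.
\begin{enumerate}
\item[(a)] Every $n$-vertex graph $G\in\calC_\gamma$ has treewidth at most $C\log^8(n+1)$, and satisfies $\scol_r(G)\le C\log^8(r+1)$ for all $r\ge1$.
\item[(b)] For every $t$ there is a graph $G\in\calC_\gamma$ such that every subgraph of $G$ with at least $\gamma|E(G)|$ edges has treewidth at least $t$.
\end{enumerate}
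In particular, $\calC_\gamma$ has strongly sublinear separators and is not fractionally treewidth-fragile.
\end{theorem}

Theorem~\ref{thm:main} rules out one way of building testers. The next theorem rules out all of them.

\begin{theorem}\label{thm:test}
There is a monotone property that is not testable on $\calC_{1/2}$. This holds for $\eps=1/2$, and for testers with two-sided error that may use degree, neighbor and pair queries.
\end{theorem}

The property is that every subgraph on $N$ vertices has treewidth at most $C_0\log^7(N+1)$, for a suitable constant $C_0$. Among graphs of bounded degree it is testable~\cite{NS13}. By part (a) of Theorem~\ref{thm:main}, the class $\calC_{1/2}$ is $p$-degenerate for a constant $p$ and lies in every level of the admissibility hierarchy discussed in~\cite{LLNR26}. Every fixed subgraph can be tested for on it~\cite{HKMPV25}. So Theorem~\ref{thm:test} exhibits an obstruction to testability that no finite forbidden family detects.

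Part of the minor-free theory does survive. Our last result extends the theorem of~\cite{CMOS19} to a range of classes that includes $\calC_\gamma$.

\begin{theorem}\label{thm:bip}
Let $\calC$ be a class with $\scol_r(G)\le g(r)$ for all $G\in\calC$ and $r\ge 1$, where $\ln g(r)=o(\sqrt r)$. Then bipartiteness is testable on $\calC$ with one-sided error in the random neighbor model.
\end{theorem}

\subsection{Technical Overview}

Order the vertices of a sparse graph. Each suffix of the order induces a graph with its own metric. To reach bounded treewidth it would be enough to delete a few edges so that, in every suffix, all components have small radius. One suffix at a time, this is cheap. We build graphs in which the cuts needed for different suffixes cannot share edges.

The basic operation is \emph{selection}. Take lists $T_1,\dots,T_K$ of high-degree vertices, called hubs. For every way of picking one hub from each list, attach a fresh copy of the rest of the construction to the picked hubs. This has two effects.
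\begin{itemize}
\item \textbf{Distances double.} No copy touches two hubs of the same list. A path between them must pass through a hub of another list, and so it crosses two copies.
\item \textbf{Connectivity persists.} Suppose that after some deletions a typical copy still joins a $\mu$ fraction of its $K$ hubs. Then a typical list has almost a $\mu$ fraction of its hubs joined to one hub of a later list.
\end{itemize}
Placing two copies in series would also double distances, but it would halve the cost of a cut. In a selection, each list is both a target and a helper for all earlier lists, and so the cost barely drops.

We produce each list by a selection of its own, to depth $j$, using about $i^3$ lists at depth $i$. The losses in connectivity are then summable. The result is a large set of hubs that are at distance $2^{j+1}$ from each other in the relevant suffix, and that remain joined after almost all edges are deleted. This yields large treewidth. At the same time, only $\operatorname{poly}(i)$ hubs are pending at depth $i$ at any moment, and reaching them takes a path of length $2^{i+1}$. This yields polylogarithmic coloring numbers.

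For Theorem~\ref{thm:test} we use two versions of the construction that differ only at depth $j$. Earlier hubs do provide shortcuts, but a tester that steps down from a hub lands in a fresh copy. To see a difference, it has to walk one of the long paths.

\subsection{Related work}

Fractional treewidth-fragility~\cite{Dvo16} abstracts Baker's layering technique~\cite{Bak94}. It gives approximation schemes for many weighted problems~\cite{DL21}, and it is closely tied to the approximability of Max-CSPs~\cite{RWZ23}. The conjecture is known for classes of bounded maximum degree~\cite{Dvo16}, for proper minor-closed classes~\cite{DDO04}, and for classes of bounded comparable box dimension~\cite{DGLTU22}. Dvo\v{r}\'ak~\cite{Dvo22} proved a weighted separator theorem for all classes with strongly sublinear separators, with an exceptional set of iterated-logarithmic size.

The closest lower bounds that we know are those of Dvo\v{r}\'ak and Sereni~\cite{DS20}. They concern the rate at which a class of bounded treewidth can be reduced to bounded treedepth, and they also use recursive copying. Branching over all transversals is the device behind Zykov's triangle-free graphs of large chromatic number~\cite{Zyk49}. In our construction the branching is nested, so that few hubs are pending at a time, and it is analyzed for density rather than for colorings.

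Theorem~\ref{thm:bip} combines the tester of~\cite{HKMPV25} with two classical ideas about random walks. One is the square-root bound on the number of records, which goes back to Sparre Andersen~\cite{SA54}. The other is the passage from slow escape to sets of small boundary through Cheeger's inequality.

\section{Preliminaries and Notations}\label{sec:prelim}

Graphs are finite and simple, $[k]=\{1,\dots,k\}$, and $\log$ has base $2$. Random variables are written in boldface. A class has \emph{strongly sublinear separators} if, for some $\beta<1$, its $n$-vertex members have balanced separators of size $O(n^{\beta})$.

\begin{definition}[strong coloring numbers~\cite{KY03}]\label{def:scol}
Fix a linear order on $V(G)$. A vertex $u$ is \emph{strongly $r$-reachable} from $v$ if $u=v$, or if $u$ is earlier than $v$ and some $v$--$u$ path of length at most $r$ has all its interior vertices later than $v$. The number $\scol_r(G)$ is the least $k$ such that, in some order, at most $k$ vertices are strongly $r$-reachable from each vertex.
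\end{definition}

We use the following standard facts; see~\cite{GKRSS18,Zhu09}.

\begin{fact}\label{fact:basic}
\begin{enumerate}
\item[(a)] $\scol_r$ does not increase when we pass to a subgraph, and $|E(G)|\le\scol_1(G)\,|V(G)|$.
\item[(b)] An $n$-vertex graph $G$ has treewidth $\scol_n(G)-1$.
\item[(c)] A graph of treewidth $t$ has a balanced separator of size at most $t+1$, and each of its minors $Q$ satisfies $|E(Q)|\le t|V(Q)|$.
\item[(d)] A class has bounded expansion if and only if $\scol_r$ is bounded on it for each $r$.
\end{enumerate}
\end{fact}

\paragraph{Property testing.} An $n$-vertex graph is \emph{$\eps$-far} from $\calP$ if more than $\eps n$ edges must be changed to obtain a graph in $\calP$. A tester on a class $\calC$ is given $n$, $\eps$ and query access to a graph $G\in\calC$. It must accept if $G\in\calP$ and reject if $G$ is $\eps$-far from $\calP$, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a graph in $\calP$.

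A \emph{random neighbor query} returns a uniformly random neighbor of a given vertex. The general graph model offers stronger queries, which return the degree of a vertex, the $i$-th neighbor of a vertex, or whether a given pair is adjacent.

\section{Warm-up: a single round of selection}\label{sec:warmup}

Take disjoint sets $T_1,\dots,T_K$ of equal size. For every transversal $(u_1,\dots,u_K)$, add a new vertex adjacent to $u_1,\dots,u_K$. Two vertices of the same set are now at distance $4$. Suppose we delete edges so that no vertex of a later set is within distance $2$ of more than a $\mu$ fraction of $T_b$, for any $b$. The next lemma implies that only a $\mu+o(1)$ fraction of the edges can remain, as $K$ grows. To see this, apply it with $B_b(v)$ equal to the set of vertices of $T_b$ that are still within distance $2$ of $v$.

\begin{lemma}[selection]\label{lem:select}
Let $K\ge2$, let $T_1,\dots,T_K$ be nonempty finite sets, and let $\mu_1,\dots,\mu_K\ge0$. For all $b<a$ and $v\in T_a$, let $B_b(v)\subseteq T_b$ have size at most $\mu_b|T_b|$. If the $\bu_b\in T_b$ are uniform and independent, then
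\[
\Ex\Big[\max_{a\in[K]}\big|\{b<a:\ \bu_b\in B_b(\bu_a)\}\big|\Big]\le\sum_{b=1}^K\mu_b+\sqrt{\tfrac12K\ln K}.
\]
\end{lemma}

\begin{proof}
Fix $a$ and condition on $\bu_a$. The count for $a$ is then a sum of fewer than $K$ independent indicators, and its mean is at most $\sum_b\mu_b$. Let $\bZ_a$ be the count minus this conditional mean. Hoeffding's lemma gives $\Ex[e^{\theta\bZ_a}]\le e^{\theta^2K/8}$ for every $\theta>0$. By Jensen's inequality,
\[
\Ex\big[\max_a\bZ_a\big]\le\frac1\theta\ln\sum_a\Ex[e^{\theta\bZ_a}]\le\frac{\ln K}{\theta}+\frac{\theta K}{8}.
\]
Take $\theta=\sqrt{8\ln K/K}$.
\end{proof}

\section{A class with small separators that is not fragile}\label{sec:class}

\subsection{The construction}

Fix $\gamma\in(0,1)$. For $i\ge0$ let
\[
K_i:=(i+i_0)^3,\qquad \delta_i:=\frac1{K_i}+\sqrt{\frac{\ln K_i}{2K_i}},
\]
where the integer $i_0\ge2$ is so large that $\gamma K_0\ge4$ and $\sum_{i\ge0}\delta_i\le\gamma/2$. All hidden constants depend only on $\gamma$. For an integer $j\ge2$ put
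\[
K:=K_j,\qquad H:=j^5,\qquad D:=H^{K-1}.
\]

The \emph{template} is the ordered rooted tree in which every node of depth $i<j$ has $K_i$ children and all leaves have depth $j$. We define two graphs, $G^0_j$ and $G^1_j$, through a process that makes one choice in each step.

\begin{definition}[the process]\label{def:process}
The initial step chooses a number in $[D]$. It is followed by one step for each node of the template, in post-order: first the subtrees of the children from left to right, then the node itself. The step of a node of depth $i$ produces a \emph{list} of $K_i$ distinct vertices.
\begin{itemize}
\item \emph{A leaf.} Just before this step, $KH$ new vertices are created, indexed by $[K]\times[H]$. The step chooses a function $\phi:[K]\to[H]$. The $k$-th entry of the list is the new vertex $(k,\phi(k))$ in $G^1_j$, and the new vertex $(k,\phi(1))$ in $G^0_j$.
\item \emph{A node of depth $i<j$.} The step chooses a \emph{selection vector} $c\in[K_{i+1}]^{K_i}$. The $b$-th entry of the list is the $c_b$-th entry of the list of the $b$-th child. The lists of the children are then discarded.
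\end{itemize}
After the step of the root, one more vertex is created and joined to the $K_0$ entries of the root's list.
\end{definition}

A \emph{state} is a sequence of choices for an initial segment of the steps. A \emph{run} is a state that covers all the steps. The graph is obtained by following all choices, with vertices created in different states being different. So it has two kinds of vertices:
\begin{itemize}
\item \emph{hubs} $(s,k,h)$, where $s$ is a state whose next step belongs to a leaf $\lambda$, and $(k,h)\in[K]\times[H]$; we call $\lambda$ the \emph{label} of the hub;
\item \emph{tips}, one for each run.
\end{itemize}
The \emph{state of a vertex} is the state in which it is created. When the graph $G$ is understood, $G_s$ denotes the subgraph induced by the vertices whose state extends $s$ or equals $s$. A list is \emph{pending} at $s$ if it has been produced by a step in $s$ and not yet discarded.

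\begin{observation}\label{obs:basic}
The following hold in both $G^0_j$ and $G^1_j$.
\begin{enumerate}
\item[(a)] Every edge joins a hub to a tip whose state extends that of the hub. Every tip has degree $K_0$.
\item[(b)] Every connected subgraph has a vertex whose state is a prefix of the states of all its vertices.
\item[(c)] If the state of a hub $u$ is a proper prefix of $s$, and $u$ has a neighbor in $G_s$, then $u$ is in a list pending at $s$.
\item[(d)] The tips adjacent to a hub $(s,k,h)$ with label $\lambda$ are the runs extending $s$ in which $\phi$, at the step of $\lambda$, is one of $D$ specific functions, and one coordinate of the selection vector has a prescribed value at each proper ancestor of $\lambda$. These coordinates and values depend only on $\lambda$ and $k$.
\end{enumerate}
In particular the two graphs have the same number of vertices. The degree of a hub is at least $D$, depends only on its label, and is the same in both graphs.
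\end{observation}

\begin{proof}
Parts (a) and (c) are immediate from the definition. For (b), take a vertex with a shortest state $s$. By (a), the states of adjacent vertices are comparable, so the property of extending $s$ propagates along the edges of the subgraph. For (d), exactly $H^{K-1}$ functions put a given hub in the list of $\lambda$, in either graph. The hub must then be selected at each proper ancestor of $\lambda$.
\end{proof}

Let $\calC_\gamma$ consist of all subgraphs of the graphs $G^0_j$ and $G^1_j$, for $j\ge2$.

\subsection{The upper bound}

For a node $\sigma$ of the template, a \emph{$\sigma$-hub} is a hub whose label lies in the subtree of $\sigma$. A hub is \emph{$\sigma$-early} if its label precedes all leaves of that subtree.

\begin{lemma}[distances double]\label{lem:dist}
Let $\sigma$ have depth $i$. In $G^0_j$ and in $G^1_j$, every path that joins two distinct $\sigma$-hubs and contains no $\sigma$-early hub has length at least $2^{i+1}$.
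\end{lemma}

\begin{proof}
We use induction on $i$. Hubs are pairwise non-adjacent, which settles $i=0$ and shows that the path always has an interior vertex. Let $i>0$, and let $\rho$ be the parent of $\sigma$.

Suppose that some interior vertex is a $\rho$-hub, and split the path there. Every $\rho$-early hub is $\sigma$-early, so the induction hypothesis for $\rho$ applies to both parts. Each has length at least $2^i$, and we are done.

Otherwise, every interior vertex is a tip, or a hub whose label comes after the subtree of $\rho$. Its state therefore includes the step of $\rho$. By Observation~\ref{obs:basic}(b), the whole interior lies in $G_s$ for a single state $s$ that ends with the step of $\rho$. By Observation~\ref{obs:basic}(c), both ends of the path lie in lists pending at $s$. The only such list that contains $\rho$-hubs is the list of $\rho$, and it contains exactly one $\sigma$-hub. This is a contradiction.
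\end{proof}

\begin{lemma}\label{lem:scol}
There are constants $C_0$ and $C$ such that for all $j\ge2$ and $r\ge1$,
\[
\scol_r(G^0_j)\le C_0\log^7(r+1)\qquad\text{and}\qquad\scol_r(G^1_j)\le C\log^8(r+1).
\]
\end{lemma}

\begin{proof}
Order the vertices by the length of their states, breaking ties arbitrarily. The tips come last, so a tip strongly reaches only itself and its $K_0$ neighbors.

Let $v$ be a hub with state $s$ and label $\lambda$, and let $u\ne v$ be strongly $r$-reachable from $v$ along a path $P$. The vertices of $P-u$ have states at least as long as $s$, so $P-u$ lies in $G_s$ by Observation~\ref{obs:basic}(b). The vertex $u$ is a hub with a neighbor in $G_s$, and its state is a prefix of $s$. There are two cases.

\emph{The state of $u$ is a proper prefix of $s$.} Then $u$ is in a list pending at $s$. This list belongs to a child of a proper ancestor $\sigma$ of $\lambda$. Let $i<j$ be the depth of $\sigma$. Both $u$ and $v$ are $\sigma$-hubs, and $G_s$ has no $\sigma$-early hub. Hence $r\ge2^{i+1}$ by Lemma~\ref{lem:dist}. For each $i$, the lists in question contain at most $K_iK_{i+1}$ hubs. So this case contributes at most
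\[
\sum_{i\,:\,2^{i+1}\le r}K_iK_{i+1}=O(\log^7(r+1))
\]
vertices.

\emph{The state of $u$ is $s$.} Lemma~\ref{lem:dist}, applied to $\lambda$, gives $r\ge2^{j+1}$. There are at most $KH=O(j^8)=O(\log^8r)$ such vertices, which proves the bound for $G^1_j$.

For $G^0_j$, cut $P$ at all its hubs with state $s$. By Observation~\ref{obs:basic}(b), the interior of each piece lies in $G_{s'}$ for a single extension $s'$ of $s$ by one step. The two ends of the piece then lie in the list produced by that step, so they have the same index $h\in[H]$. Thus $u$ and $v$ have the same index $h$, which leaves at most $K=O(\log^3r)$ possibilities for $u$.
\end{proof}

\subsection{The lower bound}

Fix $j$, let $G=G^1_j$, and let $G'$ be a spanning subgraph of $G$ with at least $\gamma|E(G)|$ edges.

Let $s$ be a state that ends with the step of a node of depth $i$, and let $T(s)$ be the list produced by that step. A vertex $z$ of $G_s$ \emph{reaches} an entry $u\in T(s)$ if $G'$ contains a $z$--$u$ path of length at most $2^i$ whose vertices, except for $u$, lie in $G_s$. Define
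\[
\mu(s):=\max_{z\in V(G_s)}\frac{|\{u\in T(s):\ z\text{ reaches }u\}|}{K_i}.
\]
Choose a uniformly random run and, independently, a uniformly random node of depth $i$. Let $m_i$ be the expected value of $\mu$ on the prefix of the run that ends with the step of that node. Note that the choices in a uniformly random run are independent and uniform.

\begin{lemma}[connectivity persists]\label{lem:persist}
We have $m_0\ge\gamma$, and $m_{i+1}\ge m_i-\delta_i$ for $0\le i<j$. Hence $m_j\ge\gamma/2$.
\end{lemma}

\begin{proof}
If $s$ is a run, then $G_s$ consists of a single tip, and $\mu(s)$ is its degree in $G'$ divided by $K_0$. So $m_0=|E(G')|/|E(G)|\ge\gamma$.

Now fix a node $\sigma$ of depth $i<j$ and a state $s^-$ whose next step is that of $\sigma$. For $b\in[K_i]$, let $s_b$ be the prefix of $s^-$ that ends with the step of the $b$-th child of $\sigma$, and put $T_b:=T(s_b)$.

Let $a>b$ and $v\in T_a$. The hub $v$ is created after the step of the $b$-th child, so it lies in $G_{s_b}$. Let $B_b(v)$ be the set of entries of $T(s_b)$ that $v$ reaches. Here paths of length up to $2^{i+1}$ are allowed, because the children have depth $i+1$. By definition, $|B_b(v)|\le\mu(s_b)|T_b|$.

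Suppose that the step of $\sigma$ selects $u_b\in T_b$ for each $b$, and leads to the state $s$. Let $z$ attain the maximum in $\mu(s)$. If $z$ reaches any entry, let $a$ be the largest index such that $z$ reaches $u_a$. For any other entry $u_b$ that $z$ reaches, the two paths from $z$ combine into a $u_a$--$u_b$ walk in $G'$ of length at most $2^{i+1}$. Its interior lies in $G_s$, which is contained in $G_{s_b}$. So $u_b\in B_b(u_a)$, and therefore
\[
K_i\,\mu(s)\le1+\max_a\big|\{b<a:\ u_b\in B_b(u_a)\}\big|.
\]
For a uniform selection vector, the $u_b$ are uniform and independent. Lemma~\ref{lem:select} then shows that the average of $\mu(s)$ is at most
\[
\frac1{K_i}\sum_{b}\mu(s_b)+\delta_i.
\]
Averaging over $s^-$ and $\sigma$ gives $m_i\le m_{i+1}+\delta_i$.
\end{proof}

\begin{lemma}\label{lem:dense}
The graph $G'$ has a subgraph with at most $(KH)^2\,2^{j+1}$ vertices and treewidth at least $\gamma^2j^8/16$.
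\end{lemma}

\begin{proof}
By Lemma~\ref{lem:persist} there is a state $s$, whose next step belongs to a leaf, such that the average of $\mu(s\phi)$ over all $H^K$ functions $\phi$ is at least $\gamma/2$. Here $s\phi$ is $s$ extended by the choice $\phi$. Let $U$ be the set of the $KH$ hubs with state $s$. For each $\phi$, let $R_\phi\subseteq U$ be the set of entries reached by a vertex that attains $\mu(s\phi)$. Any two hubs of $R_\phi$ are joined in $G'$ by a path of length at most $2^{j+1}$ with interior in $G_{s\phi}$.

Form a bipartite graph between the functions $\phi$ and the two-element subsets of $U$, joining $\phi$ to the subsets of $R_\phi$. The average of $|R_\phi|$ is at least $\gamma K/2\ge2$. By convexity, this bipartite graph has at least $H^K\gamma^2K^2/16$ edges. A pair of hubs lies in the lists of at most $H^{K-2}$ functions, and a function has degree at most $K^2\le H^{K-2}$. By K\H{o}nig's edge-coloring theorem, there is a matching of size at least $\gamma^2K^2H^2/16$.

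For each matched pair of hubs, take a path as above through $G_{s\phi}$, where $\phi$ is its partner. The graphs $G_{s\phi}$ are pairwise disjoint and avoid $U$. So these paths form a subdivision of a simple graph on $U$ with at least $\gamma^2(KH)^2/16$ edges. The subdivision has at most $(KH)^2\,2^{j+1}$ vertices. By Fact~\ref{fact:basic}(c), its treewidth is at least $\gamma^2KH/16\ge\gamma^2j^8/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemma~\ref{lem:scol} and Fact~\ref{fact:basic}(a,b). Part (b) follows from Lemma~\ref{lem:dense} with $j$ large. By Fact~\ref{fact:basic}(c), the class has separators of size $O(\log^8n)$.

Finally, let $G$ be as in part (b), and let $\mathbf{X}$ contain each vertex with probability at most $(1-\gamma)/2$. Each edge survives in $G-\mathbf{X}$ with probability at least $\gamma$. So some outcome keeps at least $\gamma|E(G)|$ edges, and hence has treewidth at least $t$. As $t$ is arbitrary, $\calC_\gamma$ is not fractionally treewidth-fragile.
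\end{proof}

\section{Testing on classes with small separators}\label{sec:testing}

\subsection{A monotone property that is not testable}

Take $\gamma=1/2$, and let $C_0$ be as in Lemma~\ref{lem:scol}. Let $\calP$ be the monotone property that every subgraph on $N$ vertices has treewidth at most $C_0\log^7(N+1)$.

\begin{lemma}\label{lem:far}
Every $G^0_j$ has $\calP$. For all large $j$, the graph $G^1_j$ is $\frac12$-far from $\calP$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:scol} and Fact~\ref{fact:basic}(a,b). The subgraph given by Lemma~\ref{lem:dense} has $2^{O(j)}$ vertices and treewidth $\Omega(j^8)$, so it violates $\calP$ when $j$ is large. Thus more than half of the edges of $G^1_j$ must be deleted to obtain $\calP$. All degrees are at least $2$, so this is more than half the number of vertices.
\end{proof}

We first prove that the two graphs look alike under a simplified form of access. An \emph{explorer} adaptively performs operations of two kinds. It may \emph{sample} a uniformly random tip, or it may \emph{extend} a hub that it has seen, obtaining a uniformly random neighbor of that hub. In both cases the tip and its $K_0$ neighbors become \emph{seen}. The explorer is told the labels of these neighbors, and which of the returned vertices coincide with which vertices seen earlier.

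\begin{lemma}\label{lem:explore}
If an explorer performs $Q<2^j$ operations, then its views of $G^0_j$ and of $G^1_j$ have total variation distance at most $2Q^2/D$.
\end{lemma}

\begin{proof}
Identify each returned tip with its run. A sample \emph{clashes} if its initial choice equals that of an earlier run. An extension of a hub with state $s$ \emph{clashes} if the new run and some earlier run both extend $s$ and make the same next choice. By Observation~\ref{obs:basic}(d), the relevant choice is uniform among $D$ options in both cases. So the probability that any operation clashes is at most $Q^2/D$. We claim that the following hold as long as there is no clash.

\emph{(i) For every nonempty state $s$, the seen vertices in $G_s$ induce a connected or empty subgraph.} Consider an operation that returns a tip $x$. Nothing changes in $G_s$ unless $s$ is a prefix of $x$, so assume that it is. Every newly seen hub is adjacent to $x$. If the operation extends a hub $u$ in $G_s$, then $x$ is adjacent to the previously seen vertex $u$, and connectivity is preserved. Otherwise $s$ includes the choice at which $x$ departs from all earlier runs. The state of every seen vertex is a prefix of a returned run, so no vertex of $G_s$ was seen before. The seen vertices in $G_s$ are then $x$ and some of its neighbors.

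\emph{(ii) No two distinct seen hubs have the same state.} Suppose that two do, with state $s$ and label $\lambda$. By (i), they are joined by a path of seen vertices in $G_s$, which has no $\lambda$-early hub. By Lemma~\ref{lem:dist}, this path has length at least $2^{j+1}$. So it contains at least $2^j>Q$ tips, a contradiction.

Let the \emph{record} consist of the selection vectors of all returned runs, together with, for each two runs, the first step at which they differ. The selection vectors of a run determine the labels and the indices $k$ of its neighbors. By (ii), neighbors of two runs coincide exactly when they have the same label and the runs agree before the step of that label. So, until the first clash, the record determines the view.

It remains to see how the record evolves. A sample has independent uniform selection vectors, and differs from all earlier runs at the initial step. Now consider the extension of a hub with label $\lambda$ that is adjacent to an earlier run $x'$. The new run copies $x'$ before the step of $\lambda$. Its later selection vectors are uniform, subject to the constraints in Observation~\ref{obs:basic}(d), which the record determines. They are independent of the choice at the step of $\lambda$. The new run first differs from an earlier run $y$ at the step of $\lambda$ or at the step where $y$ first differs from $x'$, whichever comes first.

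These rules define a random process that does not depend on which of the two graphs is explored. Each of the two explorations can be coupled with this process so that they agree until the first clash. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Give the tester $G^0_j$ or $G^1_j$, with uniformly random vertex names and uniformly random orders of the adjacency lists. Both graphs have the same number $n\ge D$ of vertices. Suppose that the tester makes $q<2^{j-1}$ queries. We simulate it by an explorer that performs at most $Q=2q$ operations and assigns random unused names to vertices as they become seen.
\begin{itemize}
\item When a query mentions a name that is not yet in use, the vertex with that name is uniform among the unseen vertices. The explorer samples a tip instead. At most $Q(K_0+1)$ vertices are seen, and there are at most $K_0n/D$ hubs. So the error in total variation is $O(Q/D)$.
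\item A query for a new position in the adjacency list of a seen hub returns a uniform neighbor among those not yet returned from that list. The explorer extends the hub instead, with an error of at most $Q/D$.
\item Every other query about seen vertices can be answered from the view. Degrees are determined by labels, all neighbors of a seen tip are seen, and hubs are pairwise non-adjacent.
\end{itemize}
The simulation is the same for both graphs. By Lemma~\ref{lem:explore}, the tester's acceptance probabilities on the two inputs differ by $O(Q^2/D)$. Since $Q<2^j$ and $D\ge2^{j^3}$, this tends to $0$ as $j$ grows. By Lemma~\ref{lem:far}, a correct tester needs a difference of at least $1/3$. So for every large $j$ it must make at least $2^{j-1}$ queries.
\end{proof}

\subsection{Bipartiteness is testable}

We use two known results. For a vertex set $S$, let $\vol(S)$ be the sum of its degrees and $\partial S$ the set of edges leaving it.

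\begin{fact}[\cite{HKMPV25}]\label{fact:H}
For every class of bounded expansion and every graph $F$, the property of having no subgraph isomorphic to $F$ is testable on that class with one-sided error in the random neighbor model.
\end{fact}

\begin{fact}[local Cheeger inequality; see~\cite{Chu07}]\label{fact:cheeger}
Let $G$ have no isolated vertices, and let $B\subseteq V(G)$ be nonempty. Let $P_B$ be the transition matrix of the simple random walk, restricted to the rows and columns in $B$, and let $\lambda_B$ be its largest eigenvalue. Then some nonempty $S\subseteq B$ satisfies $|\partial S|\le\sqrt{2(1-\lambda_B)}\,\vol(S)$.
\end{fact}

\begin{lemma}\label{lem:folner}
Let $g$ be as in Theorem~\ref{thm:bip}. For every $\eta>0$ there is a $T$ such that every nonempty graph $G$ with $\scol_T(G)\le g(T)$ and no isolated vertices has a nonempty set $S$, contained in a ball of radius $T$, with $|\partial S|\le\eta\vol(S)$.
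\end{lemma}

\begin{proof}
Fix an order that attains $\scol_T(G)$. Let $(\bx_t)_{t\in\mathbb{Z}}$ be a stationary simple random walk, with stationary distribution $\pi$. Call a time $t\ge1$ a \emph{record time} if $\bx_t$ is strictly earlier in the order than each of $\bx_0,\dots,\bx_{t-1}$.

Let $A^+_t$ be the event that $\bx_0$ is strictly earlier than each of $\bx_1,\dots,\bx_t$. Define $A^-_t$ in the same way for $\bx_{-1},\dots,\bx_{-t}$. By reversibility, $t$ is a record time with probability $\Pr[A^+_t]$. Given $\bx_0$, the two events are independent and equally likely, so $\Pr[A^+_t]^2\le\Pr[A^+_t\cap A^-_t]$. The shifts of $A^+_t\cap A^-_t$ to $t+1$ consecutive times are pairwise disjoint, so this event has probability at most $1/(t+1)$. Hence the expected number of record times up to $T$ is at most $2\sqrt T$.

Let $L(x)$ be the set of vertices obtained from $x$ by at most $8\sqrt T$ steps of strong $T$-reachability. Then $|L(x)|\le g(T)^{8\sqrt T}$. The vertex visited at a record time $t\le T$ is strongly $T$-reachable from the vertex visited at the previous record time, or from $\bx_0$ if there is none. By Markov's inequality, the earliest vertex among $\bx_0,\dots,\bx_T$ therefore lies in $L(\bx_0)$ with probability at least $3/4$. By reversibility, it lies in $L(\bx_0)\cap L(\bx_T)$ with probability at least $1/2$.

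For a vertex $c$, let $B_c$ be the ball of radius $T$ around $c$, and let $U_c:=\{x\in B_c: c\in L(x)\}$. We have shown that, with probability at least $1/2$, there is a $c$ such that the walk $\bx_0,\dots,\bx_T$ starts and ends in $U_c$ and stays in $B_c$. The matrix $P_{B_c}$ is nonnegative and self-adjoint with respect to $\pi$, so its norm is $\lambda_{B_c}$. With $\lambda:=\max_c\lambda_{B_c}$ we get
\[
\frac12\le\sum_c\big\langle\mathbf 1_{U_c},P_{B_c}^{\,T}\mathbf 1_{U_c}\big\rangle_\pi\le\lambda^T\sum_c\pi(U_c)\le\lambda^T\,g(T)^{8\sqrt T}.
\]
Thus $1-\lambda\le(\ln2+8\sqrt T\ln g(T))/T$, which is at most $\eta^2/2$ for large $T$. Now apply Fact~\ref{fact:cheeger}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $\eta:=\eps/(4g(1))$, and take $T$ from Lemma~\ref{lem:folner}. Call an odd cycle \emph{short} if its length is at most $2T+1$. Let $G\in\calC$ have $n$ vertices.

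Consider a subgraph of $G$ with no short odd cycle. Repeatedly discard its isolated vertices and remove a set $S$ given by Lemma~\ref{lem:folner}. Each such $S$ induces a bipartite graph, since it can be colored by the parity of the distance from the center of its ball. At most $2\eta|E(G)|\le\eps n/2$ edges join different sets. So the subgraph becomes bipartite after the deletion of at most $\eps n/2$ edges.

Now let $G$ be $\eps$-far from bipartite. By the previous paragraph, a maximal family of edge-disjoint short odd cycles covers more than $\eps n/2$ edges. So for some odd $\ell\le2T+1$ there are more than $\eps'n$ edge-disjoint cycles of length $\ell$, where $\eps':=\eps/(2T(2T+1))$. Thus $G$ is $\eps'$-far from being $C_\ell$-free. The class $\calC$ has bounded expansion by Fact~\ref{fact:basic}(d). Run the tester of Fact~\ref{fact:H} with parameter $\eps'$ for each odd $\ell$ between $3$ and $2T+1$, and reject if any run rejects. A bipartite graph is never rejected.
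\end{proof}

\section{Further Discussion}\label{sec:further}

\begin{enumerate}
\item We did not optimize the exponent in Theorem~\ref{thm:main}. Taking $H=2$ already lowers it to $7$ in that theorem. Classes whose strong coloring numbers are bounded by a constant have bounded treewidth, and it would be interesting to find the slowest growth that allows a counterexample.

\item The lower bound in Theorem~\ref{thm:test} grows slowly. The graph $G^1_j$ has $n\le\exp(\exp(O(j\log j)))$ vertices, so the bound of $2^{j-1}$ queries is $(\log n)^{\Omega(1/\log\log\log n)}$.

\item The property in Theorem~\ref{thm:test} was chosen to fit the construction. We do not know whether $3$-colorability is testable on every class with strongly sublinear separators, and we have not proved Theorem~\ref{thm:bip} for all such classes. A characterization of the classes on which every monotone property is testable remains open. Our results show that the size of separators is not the right criterion.

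\item Theorem~\ref{thm:main} shows that fractional treewidth-fragility cannot supply approximation schemes for weighted problems on all classes of polynomial expansion. It does not show that such schemes fail to exist.
\end{enumerate}

\end{document}
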